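\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Lat}{\mathbb{L}}
\newcommand{\Nh}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OP}{\mathcal{O}}
\newcommand{\MP}{\mathcal{M}}
\newcommand{\dsym}{d_{\triangle}}
\newcommand{\ov}{\overline}
\newcommand{\sss}[1]{\medskip\noindent\textsc{#1:}\ }
\newcommand{\claim}[2]{\medskip\noindent\textsc{Claim #1.}\ \textsl{#2}\smallskip}

\title{Injectivity of Cellular Automata on Quasisturmian Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quasisturmian (QS) shift codes a minimal $\Z^D$-action by rotations of a $K$-torus through an open partition. We study when a cellular automaton (CA) is injective on such a shift. For every rotation system there is a dense set of open partitions whose shifts have no proper factors except factors of the rotation. On these shifts every CA is constant or injective. A given nonconstant CA is injective on the shift of a \emph{generic} open partition if and only if it separates all pairs of configurations that differ in at most $K$ sites. It is injective almost everywhere for an open dense set of measurable partitions. Injectivity on \emph{all} QS shifts has a finite criterion when $D=1$, and is undecidable when $D\geq2$, already for the circle.

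\medskip
\noindent{\footnotesize {\bf MSC:} 37B15 (primary), 37B10, 68Q80 (secondary).\\
{\bf Keywords:} Cellular automata, Sturmian, almost automorphic, prime extension, Garden of Eden.}
\end{abstract}

Fix a lattice $\Lat=\Z^D$ and a finite alphabet $\A$ with at least two letters. The lattice acts on $\A^\Lat$ by the shifts $(\sigma^\ell x)_m=x_{\ell+m}$. A \emph{cellular automaton} (CA) is a continuous self-map $\Phi$ of $\A^\Lat$ commuting with this action. By the Curtis--Hedlund--Lyndon theorem \cite{Hed}, $\Phi(x)_\ell$ is a fixed function of $x|_{\ell+\Nh}$ for some finite set $\Nh\subset\Lat$ containing $0$.

Suppose $\Lat$ also acts on a $K$-torus by rotations with dense orbits. Reading the orbits through an open partition $P$ gives a \emph{quasisturmian} (QS) \emph{shift} $\Xi(P)$, and a measurable partition gives a \emph{QS measure} $\mu_P$. Hof and Knill \cite{HK} asked whether a CA is injective on $\Xi(P)$ when $P$ divides the circle into intervals. Pivato's answer \cite[Theorem 6.1]{Piv} states that each $\Phi$ has a dense $G_\delta$ set of measurable partitions $P$ for which:
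\begin{itemize}
\item $\Phi$ is constant $\mu_P$-a.e.\ or injective $\mu_P$-a.e.;
\item if $P$ is open, then $\Phi$ is constant or injective on $\Xi(P)$.
\end{itemize}
The second assertion leaves the topological question unsettled. An open partition is constant on some ball, so open partitions are meagre among measurable ones, and a dense $G_\delta$ need not contain any. Moreover, the particular $G_\delta$ built in \cite{Piv} contains open partitions for which the assertion fails (Example \ref{X:and}). We ask instead whether injectivity holds for a dense set of open partitions, for a generic one, or for all of them.

After fixing notation in \S\ref{S:prelim}, we show in \S\ref{S:prime} that for all $D$, all $K$ and all rotation systems, the dichotomy holds on one dense set of open partitions, independent of $\Phi$. In fact every noninjective factor map of these shifts, symbolic or not, passes through the torus (Theorem \ref{T:prime}). The closest earlier result is Durand's \cite[\S3.3]{Dur}, that Sturmian shifts have this property; it settles the case $D=K=1$. His proof uses the fact that all ambiguously coded points lie on a single orbit. This is impossible for $K\geq2$, since a countable set cannot disconnect the torus. Almost one-to-one extensions with no intermediate factors are also known over Cantor minimal $\Z$-systems \cite{Mat}. Our proof is a category argument in a space of invariant sets, in the spirit of \cite{Hoc,PS}, and it modifies partitions by a variant of the painting method of \cite[\S7]{Piv}.

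In \S\ref{S:generic} we show that `dense' cannot be replaced by `comeagre', and we determine the exceptions. In the Hausdorff metric on open partitions, a nonconstant CA satisfies the dichotomy generically exactly when no change of at most $K$ sites goes undetected by it (Theorem \ref{T:generic}). It follows that a CA is surjective exactly when it is generically injective over tori of every dimension.

In \S\ref{S:measure} we strengthen the first assertion above: the dense $G_\delta$ becomes an open dense set, and the constant alternative disappears unless $\Phi$ itself is constant (Theorem \ref{T:measure}). In \S\ref{S:all} we characterize the one-dimensional CA that are injective on every QS shift (Theorem \ref{T:graph}), and prove that no algorithm does this for circle rotations when $D\geq2$ (Theorem \ref{T:undec}).

Sections \ref{S:prime} and \ref{S:generic} are independent of each other. Section \ref{S:measure} uses \S\ref{S:prime}, and \S\ref{S:all} uses Theorem \ref{T:measure}(a).

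\section{Preliminaries and Notation}\label{S:prelim}

\sss{Rotation systems}
Let $\T=\R^K/\Z^K$, with the supremum metric $d$ and Haar measure $\lambda$. Throughout, $\tau:\Lat\to\T$ is an injective homomorphism with dense image $\Gamma$. We write $t+\ell$ for $t+\tau(\ell)$, and similarly $U+W$ for $U\subset\T$ and $W\subset\Lat$. The group $\Gamma$ is torsion-free, and $q\Gamma$ is dense for every $q\geq1$. Every nonzero closed subgroup of a torus contains an element of prime order. It also contains an element at distance at least $1/3$ from $0$.

\sss{Measurable partitions}
A \emph{measurable partition} is a Borel map $P:\T\to\A$, taken modulo null sets, with cells $P_a=P^{-1}\{a\}$. These form a space $\MP$ with metric $\dsym(P,Q)=2\lambda\{P\neq Q\}$. The \emph{name} of $t$ is $P_\tau(t)=(P(t+\ell))_{\ell\in\Lat}$, and $\mu_P$ is the image of $\lambda$ under $P_\tau$. Define the partition $\Phi P$ by $\Phi P(t)=\Phi(P_\tau(t))_0$. The map $P\mapsto\Phi P$ is Lipschitz with constant $\#\Nh$. The \emph{symmetry group}
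\[
S(P)=\{s\in\T: P(\cdot+s)=P\text{ a.e.}\}
\]
is closed, and $S(P)\subseteq S(\Phi P)$. We call $P$ \emph{simple} if $S(P)=\{0\}$, and \emph{trivial} if $P$ is constant.

\sss{Open partitions}
An \emph{open partition} has open cells whose union has full measure. We always replace each cell by the interior of its closure; this changes neither the associated measure nor the associated shift. Then $\partial P:=\T\setminus\bigcup_aP_a$ is the set of points lying in the closures of at least two cells. Points outside $\partial P+\Gamma$ are \emph{regular}. To \emph{paint} an open set with a letter is to redefine $P$ to be that letter there; the painted sets will always have null boundary.

Let $\OP$ be the set of nontrivial open partitions. Approximation by unions of cubes shows that $\OP$ is dense in $\MP$. Let $d_H(P,Q)$ be the Hausdorff distance between $\bigcup_a\ov{P_a}\times\{a\}$ and $\bigcup_a\ov{Q_a}\times\{a\}$ in $\T\times\A$, where distinct letters are at distance $1$. If $d_H(P,Q)<\epsilon<1$, then $P=Q$ outside the $\epsilon$-neighbourhood of $\partial P$. So $d_H$-convergence implies $\dsym$-convergence.

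The space $(\OP,d_H)$ is Polish. To see this, consider the compact space of closed covers $(F_a)_{a\in\A}$ of $\T$. Within it, $\OP$ is defined by countably many open conditions: two of the $F_a$ are nonempty; $\lambda(F_a\cap F_b)<1/n$ for $a\neq b$; and each point of $F_a$ is at distance less than $1/n$ from $\T\setminus\bigcup_{b\neq a}F_b$.

\begin{lemma}\label{L:approx}
Let $P\in\OP$ and $\epsilon>0$. If $R$ is an open partition, over any finite alphabet, with small enough cells, then some relabelling $Q$ of the cells of $R$ by letters of $\A$ has $d_H(P,Q)\leq\epsilon$.
\end{lemma}
\begin{proof}
Choose a finite $\epsilon$-dense subset of each $P_a$. Take $\delta<\epsilon$ such that the closed $\delta$-balls around these points stay in their cells, and let the cells of $R$ have diameter less than $\delta$. Give each nonempty cell a letter $a$ such that it meets $P_a$. Then $\ov{Q_a}$ lies within $\delta$ of $P_a$, and it contains the chosen points of $P_a$.
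\end{proof}

\sss{Graphs}
Let $\Lat$ act diagonally on $\T\times\A^\Lat$. For an open partition $P$, let the \emph{graph} $Z_P$ be the closure of $\{(t,P_\tau(t)):t\text{ regular}\}$. The QS shift $\Xi(P)$ is the projection of $Z_P$ to $\A^\Lat$. We also put
\[
\widehat Z_P=\{(t,x): t+\ell\in\ov{P_{x_\ell}}\text{ for all }\ell\in\Lat\}\ \supseteq\ Z_P.
\]
For $Z\subset\T\times\A^\Lat$, write $Z(t)=\{x:(t,x)\in Z\}$, and let $\pi:Z\to\T$ be the projection. Two points of $\widehat Z_P(t)$ can differ only at sites $\ell$ with $t+\ell\in\partial P$. If $t\in\ov{P_a}$, then some $x\in Z_P(t)$ has $x_0=a$.

\begin{lemma}\label{L:graph}
Let $P$ be an open partition.
\begin{enumerate}
\item[\bf(a)] $Z_P$ is minimal under every subgroup of $\Lat$ whose image in $\T$ is dense.
\item[\bf(b)] If $f$ is a continuous map from $Z_P$ to a finite set, then $Q(t)=f(t,P_\tau(t))$ defines an open partition with $\partial Q\subseteq\partial P+\Gamma$. Its graph $Z_Q$ is the image of $Z_P$ under $(t,x)\mapsto\bigl(t,(f(t+\ell,\sigma^\ell x))_{\ell}\bigr)$. In particular $Z_{\Phi P}=\{(t,\Phi(x)):(t,x)\in Z_P\}$.
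\item[\bf(c)] If $(t,x),(t',y)\in\widehat Z_P$ and $\Phi(x)=\Phi(y)$, then $t'-t\in S(\Phi P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf(a)} A nonempty closed set invariant under the subgroup projects onto $\T$. Hence it contains the unique point over each regular $t$.

{\bf(b)} By compactness, the set of $t$ over which $f$ is identically $a$ is open. These sets cover the regular points. The image of $Z_P$ is minimal and meets $Z_Q$, so it equals $Z_Q$.

{\bf(c)} Let $Q=\Phi P$ and $E=\partial P-\Nh$. Off the closed null set $E$, the map $Q$ is locally constant. Also $Q(t+\ell)=\Phi(x)_\ell$ whenever $t+\ell\notin E$, and likewise for $(t',y)$. So $Q(u)=Q(u+t'-t)$ for all $u\in t+\Gamma$ outside $E\cup(E+t-t')$. By density, this holds for all $u$ outside that set.
\end{proof}

Taking $\Phi$ to be the identity in (c), we see that $Z_P\to\Xi(P)$ is a conjugacy when $P$ is simple. In that case we identify the two systems.

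\sss{Boxes}
Let $\Lambda\subset\R^K$ be the rational span of the preimage of $\Gamma$. Its image $\Gamma^*\subset\T$ contains $\Gamma$ and all elements of finite order. As $\Lambda$ is countable, we can fix linear coordinates $f_1,\dots,f_K$ on $\R^K$, each of which is injective on $\Lambda$. A \emph{box} is the image in $\T$ of a small set of the form $\{c_i<f_i<c_i'\text{ for all }i\}$.

Call an open set or an open partition \emph{thin} if its boundary is null and meets every orbit in a finite set. Boxes are thin, because an orbit meets each face at most once. Thinness is preserved by translations and finite Boolean operations.

\section{Quasiprime partitions}\label{S:prime}

Call $P\in\OP$ \emph{quasiprime} if it is simple, and every factor map from $\Xi(P)$ onto a compact metric $\Lat$-system is either injective or constant on each fibre of $\pi:\Xi(P)\to\T$.

\begin{thm}\label{T:prime}
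For every rotation system and every alphabet, the quasiprime partitions are dense in $(\OP,d_H)$, and hence in $(\MP,\dsym)$. If $P$ is quasiprime, then every CA is constant or injective on $\Xi(P)$.
\end{thm}

The second statement is immediate: a map that factors through $\T$ has connected image, and $\A^\Lat$ is totally disconnected. For the first, the idea is that a partition may be redrawn at will near a boundary point without creating new short words. We use this freedom to place a copy of the entire boundary, cut into small pieces, near any given boundary point.

Let $P$ be thin, let $t_0\in\T$, and let $x^0\neq x^1$ belong to $Z_P(t_0)$. These two configurations agree outside the finite set $F=\{\ell:t_0+\ell\in\partial P\}$. Given a small box $U\ni t_0$ and a thin open set $C\subseteq U$, define a thin partition $P^C$ as follows: for each $\ell\in F$,
\[
\text{paint }C+\ell\text{ with }x^1_\ell,\qquad\text{and paint }(U\setminus\ov C)+\ell\text{ with }x^0_\ell.
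\]

\begin{lemma}\label{L:surgery}
{\bf(a)} Let $V\subset\Lat$ be finite. If $U$ is small enough, then $P^C(u+v)=x_v^{1_C(u)}$ for all $C$, all $u\in U\setminus\partial C$ and all $v\in V$.

{\bf(b)} $Z_{P^C}\to Z_P$ in the Hausdorff metric as $\operatorname{diam}U\to0$, uniformly in $C$.
\end{lemma}
\begin{proof}
{\bf(a)} It suffices that the sets $\ov U+v$, for $v\in V\cup F$, be disjoint, and that $\ov U+v\subset P_{x^0_v}$ for $v\in V\setminus F$.

{\bf(b)} Fix a finite $W\subset\Lat$, and let $U$ satisfy (a) for $V=F+W-W$. Consider a point $t$ whose orbit avoids $\partial P\cup\partial U\cup\partial C$; the names of such points give a dense subset of $Z_{P^C}$. If $t+W$ misses $U+F$, then the $P^C$-name and the $P$-name of $t$ agree on $W$. Otherwise $t=u+m$ with $u\in U$ and $m\in F-W$. By (a), the $P^C$-name of $t$ then agrees on $W$ with $\sigma^mx^i$, where $i=1_C(u)$. The point $(t_0+m,\sigma^mx^i)$ lies in $Z_P$, and $d(t,t_0+m)\leq\operatorname{diam}U$. So every point of $Z_{P^C}$ is close to $Z_P$.

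Conversely, choose finitely many regular points $t_j$ such that the points $(t_j,P_\tau(t_j))$ are $\epsilon$-dense in $Z_P$. Their orbits avoid $t_0$. So for small $U$ the sets $t_j+W$ miss $\ov U+F$, and every element of $Z_{P^C}(t_j)$ agrees with $P_\tau(t_j)$ on $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:prime}]
We first construct one quasiprime partition over $\{0,1\}$. Take the closure of $\{Z_P:P\text{ thin}\}$ in the compact space of nonempty closed subsets of $\T\times\{0,1\}^\Lat$. Each member $Z$ of this closure is invariant and projects onto $\T$. The sets $Z^a=\pi\{(t,x)\in Z:x_0=a\}$ depend continuously on $Z$. Let $\mathfrak U$ be the open subset on which $Z^1$ is nonempty and has diameter less than $1/3$. It is a nonempty Baire space, and graphs of thin partitions are dense in it.

\claim{1}{A generic $Z\in\mathfrak U$ is the graph of a simple partition in $\OP$.}

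For each $n$, consider two conditions: that $\lambda(Z^0\cap Z^1)<1/n$, and that for all $z,z'\in Z$ some translate of $z$ is at distance less than $1/n$ from $z'$. By compactness both are open, and every graph satisfies them. So a generic $Z$ is minimal and has $\lambda(Z^0\cap Z^1)=0$. Then the sets $P_a=\T\setminus Z^{1-a}$ form an open partition, and $Z$ contains $Z_P$. By minimality $Z=Z_P$. Finally, $\ov{P_1}=Z^1$ is nonempty and has diameter less than $1/3$, so $P$ is nontrivial and simple. \hfill$\Diamond$

\medskip
Let $W\subset\Lat$ be finite and let $u\neq v$ be patterns in $\{0,1\}^W$. Say that $Z$ \emph{joins} $u,v$ if some fibre $Z(t)$ contains $x,y$ with $x|_W=u$ and $y|_W=v$. Say that $Z$ \emph{exhibits} $u,v$ if, for all $t$ and all $x,y\in Z(t)$ with $x_0\neq y_0$, there is $m\in\Lat$ with
\[
\{(\sigma^mx)|_W,\ (\sigma^my)|_W\}=\{u,v\}.
\]

\claim{2}{A generic $Z\in\mathfrak U$ exhibits every pair that it joins.}

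Fix $u,v$. By compactness, joining them is a closed condition on $Z$, and so is failing to exhibit them. It therefore suffices to approximate a graph $Z_P$ that joins $u,v$, with $P$ thin, by graphs that exhibit $u,v$.

Take $x^0,x^1\in Z_P(t_0)$ with $x^0|_W=u$ and $x^1|_W=v$. Fix a box $U$ so small that Lemma \ref{L:surgery}(a) holds for $W$, and that all $Z_{P^C}$ are as close to $Z_P$ as required. Let $E$ be the cell of $P^\emptyset$ labelled $1$.

Let $\delta>0$. A maximal $\delta$-separated subset of $\partial E$ has $n=o(\delta^{-K})$ points as $\delta\to0$, because $\partial E$ is compact and null. So $\partial E$ is covered by $n$ boxes $U_j$ of diameter at most $c\delta$, where $c$ is a constant. On the other hand, $U$ contains at least $c'\delta^{-K}$ disjoint balls of radius $2c\delta$, for a constant $c'>0$. Since $\Gamma$ is dense, for small $\delta$ there are $\ell_j\in\Lat$ such that the sets $\ov{U_j}+\ell_j$ are disjoint subsets of $U$. Put
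\[
C=\bigcup_j\bigl((E\cap U_j)+\ell_j\bigr).
\]
This set is thin, and $\ov C\subset U$.

Now let $x,y\in Z_{P^C}(t)$ with $x_0\neq y_0$. Choose $t_k\to t$ and $t_k'\to t$ whose $P^C$-names converge to $x$ and $y$, and whose orbits avoid the boundaries of $P$, $U$ and all $U_j$. We will find $m$ such that, for large $k$,
\begin{equation}\label{e:split}
t_k+m\text{ and }t_k'+m\text{ both lie in }U,\text{ and exactly one of them lies in }C.
\end{equation}
If $t\in U+\ell$ with $\ell\in F$, then $m=-\ell$ works, because $P^C(t_k)\neq P^C(t'_k)$. Otherwise $t\notin\ov C+F$, so $P^C=P^\emptyset$ near $t$. Then exactly one of $t_k,t_k'$ lies in $E$. Hence $t\in\partial E$, so $t\in U_j$ for some $j$, and $m=\ell_j$ works.

By \eqref{e:split} and Lemma \ref{L:surgery}(a), the restrictions of $\sigma^mx$ and $\sigma^my$ to $W$ are $u$ and $v$ in some order. \hfill$\Diamond$

\claim{3}{Let $s\in\T$ have prime order, let $W\subset\Lat$ be finite, and let $\psi:\{0,1\}^W\to\{0,1\}$. A generic $Z\in\mathfrak U$ contains a point $(t,x)$ such that no $y\in Z(t+s)$ has $y_0=\psi(x|_W)$.}

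The condition is open. Indeed, suppose that $Z_k\to Z$ and that no $Z_k$ satisfies it. Each $(t,x)\in Z$ is a limit of points $(t_k,x_k)\in Z_k$, and a limit of the corresponding $y_k\in Z_k(t_k+s)$ shows that $Z$ does not satisfy it either.

For density, let $Z_P\in\mathfrak U$ with $P$ thin. Since $\T$ is connected, there is $t_0\in\partial P$. Choose $x^i\in Z_P(t_0)$ with $x^i_0=i$. As $s\notin\Gamma$, the sets $\ov U-s+W$ and $\ov U+F$ are disjoint for small $U$. Choose a $P$-regular point $t\in U-s$. Every $x\in Z_{P^C}(t)$ agrees with $P_\tau(t)$ on $W$, whatever $C$ is. Every $y\in Z_{P^C}(t+s)$ has $y_0=0$ if $C=\emptyset$, and $y_0=1$ if $C=U$. So one of these two choices satisfies the condition, and Lemma \ref{L:surgery}(b) gives density. \hfill$\Diamond$

\medskip
There are countably many triples $(s,W,\psi)$. So we can fix $Z=Z_P\cong\Xi(P)$ satisfying all three claims. Let $\varphi$ be a noninjective factor map defined on $Z$.

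\claim{4}{$\varphi$ identifies two distinct points in some fibre of $\pi$.}

Suppose not, and let $H=\{\pi(z')-\pi(z):\varphi(z)=\varphi(z')\}$. This is a closed symmetric set, and $H\neq\{0\}$. For $s\in H$, the relation
\[
\{(z,z'):\varphi(z)=\varphi(z'),\ \pi(z')=\pi(z)+s\}
\]
is closed, invariant and nonempty. By minimality every $z$ is related to some $z'$, and by our supposition $z'$ is unique. So the relation is the graph of a continuous equivariant map $\theta_s:Z\to Z$. Composing these maps shows that $H$ is a group. Choose $s\in H$ of prime order. Since $Z\cong\Xi(P)$, the map $\theta_s$ is given by a local rule $\psi$. This contradicts Claim 3. \hfill$\Diamond$

\medskip
Thus $\varphi(x)=\varphi(y)$ for some $x\neq y$ in one fibre. After shifting, we may assume $x_0\neq y_0$. Let $x'\neq y'$ be any two points in a common fibre. For every large finite $W$, the set $Z$ joins $x'|_W,y'|_W$, and so exhibits them. Let $W$ increase to $\Lat$. After passing to a subsequence and possibly exchanging $x$ and $y$, we get $m_k$ with $\sigma^{m_k}x\to x'$ and $\sigma^{m_k}y\to y'$. Therefore $\varphi(x')=\varphi(y')$, and $P$ is quasiprime.

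It remains to prove density. Let $f$ be continuous on $Z$ with finitely many values, and suppose that the partition $Q$ of Lemma \ref{L:graph}(b) is nontrivial. The composition $Z\to Z_Q\to\Xi(Q)$ maps onto a subshift with more than one point, so it is injective. Thus both arrows are conjugacies, and the first preserves $\pi$. Distinct regular points then have distinct $Q$-names, so $Q$ is simple. We have shown:
\begin{equation}\label{e:derived}
\text{every nontrivial partition derived in this way from a quasiprime one is quasiprime.}
\end{equation}
Since $Z$ is zero-dimensional, it can be divided into clopen sets with arbitrarily small images under $\pi$. So there are derived partitions with arbitrarily small cells. By Lemma \ref{L:approx}, their relabellings, which are also derived partitions, are dense in $\OP$.
\end{proof}

\section{Generic injectivity and the Garden of Eden}\label{S:generic}

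Call $\Phi$ \emph{$K$-separating} if $\Phi(x)\neq\Phi(y)$ whenever $x$ and $y$ differ in at least one and at most $K$ sites.

\begin{thm}\label{T:generic}
Let $\Phi$ be a nonconstant CA, and let $\T$ have dimension $K$. The following are equivalent:
\begin{enumerate}
\item[\bf(a)] $\Phi$ is $K$-separating.
\item[\bf(b)] $\Phi$ is injective on $\Xi(P)$ for all $P$ in an open dense subset of $(\OP,d_H)$.
\item[\bf(c)] $\Phi$ is constant or injective on $\Xi(P)$ for all $P$ in a comeagre subset of $(\OP,d_H)$.
\end{enumerate}
\end{thm}

We need two lemmas. The first supplies partitions with small fibres, and the second shows that generic fibres are as large as possible.

\begin{lemma}\label{L:position}
There is a dense set of $P\in\OP$ such that every coset of $\Gamma^*$ meets $\partial P$ in at most $K$ points, and some coset meets it in exactly one.
\end{lemma}
\begin{proof}
Cover $\T$ by finitely many small boxes. Enlarge them slightly so that, for each $i$, all their constants $c_i,c_i'$ are distinct modulo the countable group $f_i(\Lambda)$. By Lemma \ref{L:approx}, it suffices to consider nontrivial relabellings $P$ of the partition they generate.

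The set $\partial P$ lies in the image of finitely many hyperplanes $\{f_i=c\}$. For each $i$, a coset of $\Lambda$ has at most one point on these hyperplanes. This gives the bound $K$.

The cosets that meet two of the hyperplanes fill a countable union of affine subspaces of codimension two, which is empty if $K=1$. Take a segment whose ends lie in different cells of $P$. Almost every small translate of it avoids these subspaces, and still crosses $\partial P$. The coset of a crossing point meets $\partial P$ only there.
\end{proof}

\begin{lemma}\label{L:full}
A generic $Q\in\OP$ satisfies $Z_Q=\widehat Z_Q$.
\end{lemma}
\begin{proof}
For a finite $W\subset\Lat$ and $u\in\A^W$, put
\[
Q_u=\bigcap_{\ell\in W}(Q_{u_\ell}-\ell),\qquad \widehat Q_u=\bigcap_{\ell\in W}(\ov{Q_{u_\ell}}-\ell).
\]
Let $V$ be a ball with rational centre and radius, and let $2V$ be its concentric double. The condition `$\widehat Q_u\cap\ov V=\emptyset$ or $Q_u\cap2V\neq\emptyset$' is open. It is also dense. Indeed, if $t\in\widehat Q_u\cap\ov V$, paint a tiny ball around each $t+\ell$ with $u_\ell$. This puts $t$ in $Q_u$, and it moves $Q$ very little in $d_H$, since $t+\ell\in\ov{Q_{u_\ell}}$.

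A generic $Q$ satisfies all these conditions, so $\widehat Q_u=\ov{Q_u}$ for all $u$. Hence, if $(t,x)\in\widehat Z_Q$ and $W$ is finite, there are regular points arbitrarily near $t$ whose names agree with $x$ on $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:generic}]
``{\bf(a)}$\Rightarrow${\bf(b)}''\quad Let $\mathcal G$ be the set of $P\in\OP$ such that $x_0=y_0$ whenever $(t,x),(t',y)\in\widehat Z_P$ and $\Phi(x)=\Phi(y)$. By shift invariance, $\Phi$ is injective on $\Xi(P)$ for $P\in\mathcal G$. If $P_k\to P$, then limits of points of $\widehat Z_{P_k}$ lie in $\widehat Z_P$. So $\mathcal G$ is open, by compactness. We show that it contains every $P$ as in Lemma \ref{L:position}.

First, $Q=\Phi P$ is simple. Let $t_0$ be the only point of $\partial P$ in $t_0+\Gamma^*$. The fibre $Z_P(t_0)$ contains two points that differ only at the origin. Their images are distinct points of $Z_Q(t_0)$, so $\partial Q$ meets $t_0+\Gamma$. If $S(Q)$ contained an element $s$ of prime order, then $\partial Q$ would meet $t_0+s+\Gamma$. So would $\partial P$, by Lemma \ref{L:graph}(b). As $s\in\Gamma^*\setminus\Gamma$, this contradicts the choice of $t_0$.

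Now let $(t,x),(t',y)\in\widehat Z_P$ with $\Phi(x)=\Phi(y)$. Lemma \ref{L:graph}(c) gives $t=t'$. Hence $x$ and $y$ differ in at most $K$ sites, and so $x=y$.

``{\bf(b)}$\Rightarrow${\bf(c)}'' is clear.

``{\bf(c)}$\Rightarrow${\bf(a)}''\quad Suppose that $\Phi(x)=\Phi(y)$, where $x$ and $y$ differ exactly at $\ell_1,\dots,\ell_j$ and $1\leq j\leq K$. Let $W=\{\ell_1,\dots,\ell_j\}+\Nh-\Nh$. Choose $t',t''$ so that $0,t',t''$ lie on different orbits, and let $I=[-r,r]^K$ with $r$ small. Starting from a constant partition, build $P\in\OP$ by painting the following disjoint sets.
\begin{itemize}
\item For $w\in W$, paint $(-2r,2r)^K+w$ with $x_w$. If $w=\ell_i$, repaint the half on which the $i$th coordinate is positive with $y_w$.
\item Paint small balls around the points of $t'+\Nh$ and $t''+\Nh$ with two patterns on which the local rule of $\Phi$ takes different values.
\end{itemize}
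Let $Q$ be close to $P$. A compact set that misses $\ov{P_a}$ also misses $\ov{Q_a}$. So both patterns occur in $\Xi(Q)$, and $\Phi$ is not constant there. Also $I+w\subset Q_{x_w}$ for $w\in W\setminus\{\ell_1,\dots,\ell_j\}$, while $I+\ell_i$ meets only the closures of the cells labelled $x_{\ell_i}$ and $y_{\ell_i}$. For $t\in I$ define
\[
g_i(t)=d\bigl(t+\ell_i,\ov{Q_{x_{\ell_i}}}\bigr)-d\bigl(t+\ell_i,\ov{Q_{y_{\ell_i}}}\bigr)\quad(i\leq j),\qquad g_i(t)=t_i\quad(j<i\leq K).
\]
Each $g_i$ is negative on the face $t_i=-r$ and positive on the face $t_i=r$. By the Poincar\'e--Miranda theorem, the $g_i$ have a common zero $t\in I$. For each $i\leq j$, the point $t+\ell_i$ then lies in both closures.

So $\widehat Z_Q(t)$ contains configurations $x',y'$ that agree with $x,y$ on $W$, and agree with each other outside $W$. Any translate of $\Nh$ containing some $\ell_i$ lies in $W$, so $\Phi(x')=\Phi(y')$. By Lemma \ref{L:full}, for generic $Q$ near $P$ both $x'$ and $y'$ lie in $\Xi(Q)$. Since $\OP$ is a Baire space, (c) fails.
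\end{proof}

The Garden of Eden theorem of Moore and Myhill (see \cite{CC}) says that a CA on $\A^\Lat$ is surjective if and only if it is $K$-separating for every $K$. Hence:

\begin{cor}
A CA is surjective if and only if, for every rotation system of every dimension, it is injective on $\Xi(P)$ for a generic $P\in\OP$.\qed
\end{cor}

\begin{example}
Each dimension gives a different class of CA. No two occurrences of the words $1^{K+2}0\,0^{K+1}0$ and $1^{K+2}0\,1^{K+1}0$ can overlap. Let $\Phi$ replace each occurrence of the second word, along the first axis, by the first word. Two configurations have the same image exactly when they differ by exchanging such occurrences. So $\Phi$ is $K$-separating but not $(K+1)$-separating. \hfill$\diamondsuit$
\end{example}

\begin{example}\label{X:and}
Let $D=K=1$, and let $\alpha=\tau(1)\in(0.09,\,0.11)$ be irrational. Let $\A=\{0,1\}$, $\Phi(x)_n=x_nx_{n+1}$, and $P_1=(0,\,0.2)\cup(0.5,\,0.51)$. The cell of $\Phi P$ labelled $1$ is $(0,\,0.2-\alpha)$. Both $P$ and $\Phi P$ are simple, and every $\Phi^nP$ is simple or trivial.

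The orbit of $0.5$ meets $\partial P$ only once. So $Z_P(0.5)$ consists of two configurations that differ only at the origin, where both neighbours are $0$. They have the same image, and thus $\Phi$ is neither constant nor injective on $\Xi(P)$. This is a counterexample to \cite[Proposition 6.2(b)]{Piv}, which deduces injectivity from the simplicity of $P$ and $\Phi P$. \hfill$\diamondsuit$
\end{example}

\noindent\emph{Remark.} For the circle shifts of Hof and Knill, almost every choice of endpoints puts them in distinct cosets of $\Gamma^*$. The proof of (a)$\Rightarrow$(b) shows that every $1$-separating CA is injective on all the resulting shifts.

\section{Injectivity on QS measures}\label{S:measure}

We say that $\Phi$ is \emph{injective $\mu$-a.e.} if it is injective on a set of full $\mu$-measure.

\begin{thm}\label{T:measure}
{\bf(a)} For $P\in\MP$, the CA $\Phi$ is injective $\mu_P$-a.e.\ if and only if $S(\Phi P)=S(P)$.

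{\bf(b)} If $\Phi$ is nonconstant, this holds for all $P$ in an open dense subset of $(\MP,\dsym)$.
\end{thm}

Part (a) is a form of the classical description of the factors of a rotation; compare \cite[Proposition 6.2(a)]{Piv}.

\begin{proof}
{\bf(a)} Let $Q=\Phi P$. By the pointwise ergodic theorem there is a Borel set $\T_0$ of full measure such that, for all $t\in\T_0$, all letters $a$ and all characters $\xi$ of $\T$,
\[
\lim_{N\to\infty}\frac1{(2N+1)^D}\sum_{\ell\in[-N,N]^D}1_{Q_a}(t+\ell)\,\ov{\xi(\tau(\ell))}\ =\ \xi(t)\int_{Q_a}\ov\xi\,d\lambda.
\]
The characters for which some integral on the right is nonzero have common kernel $S(Q)$. So the $Q$-name of $t\in\T_0$ determines $t$ modulo $S(Q)$. If $S(Q)=S(P)$, choose a version of $P$ that is exactly $S(P)$-invariant. Then $\Phi$ is injective on the analytic set $P_\tau(\T_0)$, which has full measure.

Conversely, let $s\in S(Q)\setminus S(P)$. For almost every $t$, the $P$-names of $t$ and $t+s$ have the same image, and both lie in any prescribed set of full measure. They are distinct for a set of $t$ of positive measure.

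{\bf(b)} We show that $\{P:\Phi P\text{ is simple}\}$ is open and dense. A partition $Q$ is simple exactly when $\dsym(Q,Q(\cdot+s))>0$ on the compact set $\{s:d(s,0)\geq1/3\}$. This distance is jointly continuous in $Q$ and $s$, so simplicity is an open condition. Since $P\mapsto\Phi P$ is continuous, our set is open.

Given an open partition, paint it on a set of tiny measure so that two patterns with different values under the local rule both occur. They still occur for all $d_H$-nearby partitions. By Theorem \ref{T:prime}, these include quasiprime partitions $P$ arbitrarily close to the painted one. For such $P$ the partition $\Phi P$ is nontrivial, so it is simple by \eqref{e:derived}.
\end{proof}

\section{Injectivity on every QS shift}\label{S:all}

Note that $\mu_P(\Xi(P))=1$ for open $P$. So if $P$ is open and $S(\Phi P)\neq S(P)$, then Theorem \ref{T:measure}(a) shows that injectivity fails in both senses.

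\sss{One dimension}
Let $D=1$. After composing with a shift, we may write $\Phi(x)_n=\phi(x_n\dots x_{n+r})$ with $r\geq1$. For a prime $p$, define a directed graph $G_p$. Its vertices are the tuples $(v^i)_{i\in\Z/p}$ of words of length $r$. Its edges are the tuples $(g^i)_{i\in\Z/p}$ of words of length $r+1$ on which $\phi$ is constant; an edge runs from its tuple of prefixes to its tuple of suffixes. The graph $G_2$ is the usual tool for deciding injectivity on the full shift \cite{AP,Sut}.

Let $\rho$ be the automorphism of $G_p$ given by $(\rho g)^i=g^{i+1}$. A tuple is \emph{diagonal} if all its entries are equal. An \emph{obstruction} is a strongly connected component of $G_p$ that is aperiodic, is preserved by $\rho$, and contains a nondiagonal edge.

\begin{thm}\label{T:graph}
Let $D=1$. For any rotation system, the following are equivalent:
\begin{enumerate}
\item[\bf(a)] $\Phi$ is injective on $\Xi(P)$ for every $P\in\OP$.
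\item[\bf(b)] $\Phi$ is injective $\mu_P$-a.e.\ for every $P\in\MP$.
\item[\bf(c)] There is no obstruction in $G_p$ for any prime $p\leq(\#\A)^r$.
\end{enumerate}
In particular, {\rm(a)} and {\rm(b)} are decidable and do not depend on the rotation system.
\end{thm}
\begin{proof}
The diagonal edges of $G_2$ form a strongly connected subgraph, which has loops and is fixed by $\rho$. Therefore:
\begin{equation}\label{e:diamond}
\text{a path in $G_2$ between diagonal vertices that uses a nondiagonal edge yields an obstruction.}
\end{equation}

\claim{1}{If {\rm(c)} holds, then no $G_p$ has an obstruction.}

Let $v$ be a vertex of an obstruction in $G_p$, and suppose that $v^i=v^j$ with $i\neq j$. Since $j-i$ generates $\Z/p$, some rotation of a nondiagonal edge of the obstruction has different entries at $i$ and $j$. Take a closed path at $v$ through this edge, and keep only the entries $i$ and $j$. By \eqref{e:diamond}, this contradicts (c) for $G_2$. So the entries of $v$ are distinct, and $p\leq(\#\A)^r$, which again contradicts (c). \hfill$\Diamond$

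\medskip
``{\bf(c)}$\Rightarrow${\bf(b)}''\quad Suppose $S(\Phi P)\neq S(P)$. The closed subgroup $S(\Phi P)/S(P)$ of the torus $\T/S(P)$ has an element of prime order $p$; let $s$ represent it. For almost every $t$, the words $g(t)^i=P_\tau(t+is)|_{[0,r]}$ form an edge $g(t)$ of $G_p$. The edge $g(t+\tau(1))$ follows $g(t)$, and $g(t+s)=\rho g(t)$.

By ergodicity, the edges that occur with positive measure lie in one strongly connected component. This set of edges is preserved by $\rho$, and so is the component. It contains a nondiagonal edge, since $s\notin S(P)$. If the component had period $q>1$, its cyclic classes would give a nonconstant measurable function on $\T$ invariant under $q\Gamma$, which is impossible. So it is an obstruction, contrary to Claim 1. Hence $S(\Phi P)=S(P)$, and Theorem \ref{T:measure}(a) gives (b).

``{\bf(c)}$\Rightarrow${\bf(a)}''\quad Let $(t,x),(t',y)\in Z_P$ with $\Phi(x)=\Phi(y)$. By Lemma \ref{L:graph}(c) and the previous step, $t'-t\in S(P)$. So $x,y\in Z_P(t)$. There are arbitrarily large positive and negative $n$ for which $t+\{n,\dots,n+r\}$ misses $\partial P$. At these times, the path traced by $(x,y)$ in $G_2$ is at a diagonal vertex. By \eqref{e:diamond}, $x=y$.

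``{\bf(a)} or {\bf(b)}$\Rightarrow${\bf(c)}''\quad Let $v$ be a vertex of an obstruction in $G_p$. By aperiodicity there is $N$ such that, for all $m>N$ and $j\in\Z/p$, there is a path $w_{m,j}$ of length $m$ from $v$ to $\rho^jv$ that uses a nondiagonal edge. Choose $s\in\T$ of order $p$. Choose a box $U$ such that the sets $\ov U+is+\tau(n)$, for $i\in\Z/p$ and $0\leq n\leq N$, are disjoint. Every orbit visits $U^*=\bigcup_i(U+is)$, with gaps that are uniformly bounded and exceed $N$.

Suppose that $t\in U+is$ first returns to $U^*$ at time $m$, and lands in $U+(i+j)s$. Define $g(t),g(t+\tau(1)),\dots,g(t+\tau(m-1))$ to be the successive edges of $\rho^iw_{m,j}$. This defines $g$ on all of $\T$. It is locally constant off finitely many translates of $\partial U$, it sends orbits to paths, and $g(t+s)=\rho g(t)$.

Let $P(t)$ be the first letter of $g(t)^0$. Then $P$ defines an open partition, and $g(t)^i=P_\tau(t+is)|_{[0,r]}$. Since $\phi$ is constant on each edge, $s\in S(\Phi P)$. Since nondiagonal edges occur with positive measure, $s\notin S(P)$. So (a) and (b) both fail.
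\end{proof}

\begin{example}
These conditions are weaker than injectivity on $\A^\Z$. Let $\A=\Z/2$, and consider Daemen's rule \cite{Dae}, $\chi(x)_n=x_n+(x_{n+1}+1)x_{n+2}$. It sends both $\dots0000\dots$ and $\dots0101\dots$ to zero. If $z=\chi(x)$, then
\[
x_n=z_n+(z_{n+1}+1)x_{n+2}.
\]
So $z$ determines $x$, provided that $z$ has $1$'s at arbitrarily large positions of both parities. A QS shift is minimal under $\sigma^2$, so this holds for each of its nonzero points. If $z=0$, then $x=\sigma^2x$, and a QS shift containing $x$ is a single point. Hence $\chi$ is injective on every QS shift. \hfill$\diamondsuit$
\end{example}

\sss{Higher dimensions}
Let $e_1,\dots,e_D$ be the standard basis of $\Lat$. In the next theorem the alphabet is part of the input.

\begin{thm}\label{T:undec}
Let $D\geq2$, and fix a rotation system.
\begin{enumerate}
\item[\bf(a)] It is undecidable whether a given CA is injective $\mu_P$-a.e.\ for every $P\in\MP$.
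\item[\bf(b)] Suppose that $\tau(e_1)$ and $\tau(e_2)$ each generate a dense subgroup, as is automatic when $K=1$. Then it is undecidable whether a given CA is injective on every QS shift.
\end{enumerate}
\end{thm}

\begin{lemma}\label{L:erase}
If $\Phi(x)=\Phi(y)$, where $x$ and $y$ differ on a finite nonempty set $F$, then $S(\Phi P)\neq S(P)$ for some $P\in\OP$.
\end{lemma}
\begin{proof}
Let $W=F+\Nh-\Nh$, let $s$ have order $2$, and let $U$ be a small box. Starting from a constant partition, paint $U+w$ with $x_w$ and $U+s+w$ with $y_w$, for each $w\in W$. Up to a null set, $P$ and $P(\cdot+s)$ differ exactly on $(U\cup(U+s))+F$. In particular $s\notin S(P)$. If $t+\Nh$ meets this set, then $\Phi P(t)$ and $\Phi P(t+s)$ equal $\Phi(x)_m$ and $\Phi(y)_m$, in some order, for some $m$. Otherwise they are computed from identical patterns. So $s\in S(\Phi P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:undec}]
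The following problem is undecidable; it is a form of the emptiness problem for two-dimensional local languages \cite{GR}. Given a finite set of Wang tiles and a colour $\#$, can some rectangle be tiled, with adjacent sides matching, so that $\#$ appears exactly on the outer sides? We reduce it to our problems by Kari's device of adding bits along a path \cite{Kar}.

Fix a prime $q$ that does not divide the number of components of the closed group generated by $\tau(e_i)$, for $i=1,2$. Then $q\tau(e_i)$ generates the same closed group. A letter consists of a tile, a \emph{mark} in $\Z/q$, and one bit for each of the four directions $e\in\{\pm e_1,\pm e_2\}$. We call a pair $(\ell,e)$ a \emph{dart}, and identify it with a side of the tile at $\ell$.

A site $\ell$ is \emph{valid} if the following hold for each of its sides $e$ not coloured $\#$:
\begin{itemize}
\item the tile at $\ell+e$ has the same colour on the common side;
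\item the mark at $\ell+e$ is the mark at $\ell$ plus $1$ if $e\in\{e_1,e_2\}$, and minus $1$ otherwise;
\item in each of the two directions perpendicular to $e$, either both tiles have colour $\#$ or neither does.
\end{itemize}
A side not coloured $\#$ is a \emph{link} if it faces east or west, or if its tile has west side $\#$. For a dart at a valid site, let $\iota(\ell,e)=(\ell+e,-e)$ if it is a link, and $\iota(\ell,e)=(\ell,e)$ otherwise. Let $\nu$ be $\iota$ followed by a quarter turn of the direction. The CA $\Phi$ adds, to the bit at each dart $\omega$ of a valid site, the bit at $\nu(\omega)$. It changes nothing else.

Suppose that a rectangle can be tiled. Place it in the plane of $e_1,e_2$, with suitable marks, inside any configuration. Its sites are valid, no link leaves it, and no link of a valid site enters it. So flipping all its bits does not change the image. By Lemma \ref{L:erase}, $\Phi$ is not injective in either sense.

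Now suppose that no rectangle can be tiled. Call a configuration \emph{good} if it has no ray $\{\ell+ne:n\geq0\}$, with $e\in\{\pm e_1,\pm e_2\}$, along which the marks obey the second rule above at every step.

\claim{1}{$\Phi$ is injective on the good configurations.}

Let $x\neq y$ be good, with $\Phi(x)=\Phi(y)$. They have the same tiles and marks. The set $\Delta$ of darts at which their bits differ is nonempty, contains only darts at valid sites, and satisfies $\nu(\Delta)\subseteq\Delta$.

Join valid sites along links, and let $G$ be a component that carries a dart of $\Delta$. Vertical links occur only at the western ends of rows. So $G$ is either a single row, or a column with a row attached to each of its sites. It is thus a tree, and it is finite because $x$ is good.

Define $\nu'$ on the darts of $G$ like $\nu$, but ignoring the links that lead to invalid sites. Then $\nu'$ is a single cycle: the quarter turn has one cycle at each site, and each edge of the tree merges two cycles. If some link of $G$ led to an invalid site, the $\nu$-orbit of our dart would follow $\nu'$ up to the first such link, and then reach an invalid site. This is impossible, so every link of $G$ stays in $G$.

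It follows that each row of $G$ ends in $\#$ on both sides. By the third rule, the north sides in a row are all $\#$ or none are. In the latter case, the row above belongs to $G$ and has the same extent. The same holds for south sides. So $G$ is a correctly tiled rectangle, a contradiction. \hfill$\Diamond$

\medskip
{\bf(a)} Fix $P\in\MP$ and a direction $e$. Let $E_j$ be the set of $t$ whose name has a ray as above, starting at the origin with mark $j$. Then $E_j+qe\subseteq E_j$. So $E_j$ is invariant, modulo null sets, under the closed group generated by $q\tau(e)$. This group contains $\tau(e)$, but $E_j+e$ is disjoint from $E_j$. Hence $E_j$ is null, and $\mu_P$-almost every configuration is good.

{\bf(b)} By Lemma \ref{L:graph}(a), every forward orbit of $\sigma^{qe}$ is dense in $\Xi(P)$. If some $x\in\Xi(P)$ had such a ray starting at the origin, then all points of $\Xi(P)$ would have the same mark at the origin as $x$. This fails for $\sigma^ex$. So every point of $\Xi(P)$ is good.

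In both cases, Claim 1 shows that $\Phi$ has the stated property exactly when no rectangle can be tiled.
\end{proof}

\noindent\textsc{Questions:} (a) Does Theorem \ref{T:undec}(b) hold without the density hypothesis? Our proof does not cover rotation systems in which $\tau(e_1)$ or $\tau(e_2)$ lies in a proper closed subgroup.

(b) The partitions of Theorem \ref{T:prime} are obtained by a category argument. For which rotation systems with $K\geq2$ is there a quasiprime partition into polyhedra?

\end{document}
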